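\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Pot}[1]{\mathbf{I}_{\phi,#1}^{f,\alpha}}

\title[A short proof of the gradient potential estimate]{A short proof of the
gradient potential estimate for linearized Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35B65, 35J96, 31C45.}
\keywords{Gradient potential estimates, linearized Monge-Amp\`ere equations, blow-up}

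\begin{document}

\begin{abstract}
We give a short proof of Cui's pointwise gradient potential estimate for linearized
Monge-Amp\`ere equations with continuous density. It consists of a blow-up argument
for the homogeneous equation and an integration by parts. No earlier a priori
estimate for the linearized equation is used, not even the Harnack inequality.
The proof gives a stronger statement, in which the gradient and the right-hand side
enter only through their $L^1$ averages.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of a pointwise bound for the gradient of
solutions to
\begin{equation}\label{eq:LMA}
 L_\phi u:=\Phi^{ij}D_{ij}u=f\quad\text{in }\Omega\subset\R^n,\qquad n\ge2.
\end{equation}
Here $\Phi=(\det D^2\phi)(D^2\phi)^{-1}$, the convex domain $\Omega$ satisfies
$B_1\subset\Omega\subset B_n$, and $\phi\in C^2(\Omega)\cap C(\overline\Omega)$ is
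a convex function with
\begin{equation}\label{eq:hyp}
 \phi=0\ \text{ on }\partial\Omega,\qquad
 0<\lambda\le g:=\det D^2\phi\le\Lambda\ \text{ in }\Omega,\qquad g\in C(\Omega).
\end{equation}

The operator $L_\phi$ occurs in affine and complex geometry and in the
semigeostrophic system. Since \eqref{eq:hyp} does not control the eigenvalues of
$\Phi$, one works with the sections
\[
 S(x,t)=S_\phi(x,t):=\{y\in\Omega:\ \phi(y)<\phi(x)+D\phi(x)\cdot(y-x)+t\}
\]
in place of balls. The theory starts from the Harnack inequality of Caffarelli and
Guti\'errez \cite{CG}. For potential and H\"older estimates of $u$ itself, see
\cite{CWZ,GL}.

For the gradient, Guti\'errez and Nguyen \cite{GN1} proved interior H\"older
estimates under \eqref{eq:hyp}. Le and Nguyen \cite{LN} extended the pointwise form
of these estimates to $f\in L^q$, $q>n/2$, and deduced $W^{1,p}$ estimates. When
$n=2$ and $f=0$, Wang and Zhou \cite{WZ} removed the continuity assumption on $g$.
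Motivated by the estimates of \cite{DKM} for uniformly elliptic equations, Cui
\cite{Cui} introduced the potential
\[
 \Pot{q}(x,h):=h^{\alpha-\frac12}\int_0^h
 \left(\fint_{S(x,\rho)}|f|^q\right)^{1/q}\frac{\mathrm{d}\rho}{\rho^{\alpha}}
\]
and used it to bound $|Du(x)|$. We prove that theorem in the following stronger form.

\begin{thm}[Gradient potential estimate]\label{thm:main}
Let $\Omega$ and $\phi$ be as above, let $f\in L^q(\Omega)$ with $1<q<\infty$, and
let $u\in W^{2,q}_{\rm loc}(\Omega)$ solve \eqref{eq:LMA}. Fix
$\Omega'\Subset\Omega$, $\theta\in(0,1)$ and $\alpha\in(\frac12,1)$, and put
$\kappa:=\frac12(1-\theta)(\alpha-\frac12)$. There are $C>0$ and $h_*\in(0,1)$,
depending only on $n$, $\lambda$, $\Lambda$, $\alpha$, $\theta$,
$\dist(\Omega',\partial\Omega)$ and the modulus of continuity of $g$, with the
following property. If $x_0\in\Omega'$ is a Lebesgue point of $Du$ and
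$0<h\le h_*$, then $S(x_0,h^\theta)\Subset\Omega$ and
\begin{equation}\label{eq:main}
 |Du(x_0)|\le(n+1)\fint_{S(x_0,h)}|Du|
 +Ch^\kappa\left(\fint_{S(x_0,h^\theta)}|Du|+\Pot{1}(x_0,h^\theta)\right).
\end{equation}
In particular, by H\"older's inequality, for every $p\ge1$,
\begin{equation}\label{eq:cui}
 |Du(x_0)|\le C\fint_{S(x_0,h)}|Du|
 +C\left(\fint_{S(x_0,h^\theta)}|Du|^p\right)^{1/p}+C\,\Pot{q}(x_0,h^\theta).
\end{equation}
\end{thm}

\begin{rem}
Theorem 1.1 of \cite{Cui} is \eqref{eq:cui} for $\frac n2<q\le n$ and
$n<p<\frac{nq}{n-q}$, with the potential taken at a height $ch^\theta$; we obtain
$c=1$. In \cite{Cui} the function $\phi$ is assumed smooth, and then every weak
solution belongs to $W^{2,q}_{\rm loc}$.

The proof in \cite{Cui} iterates the $L^p$ oscillation of $Du$ and has three main
inputs. The first is the $W^{1,p}$ estimate of \cite{LN}, itself a consequence of a
pointwise gradient estimate. The second is a comparison lemma, which rests on the
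Harnack inequality, on bounds for the Green's function and on the $L^q$ stability of
cofactor matrices \cite{CG,GN1,GN2,LN}. The third is a recursion for the matrices
that normalize the sections \cite{GN1}. We use none of these. We need only the basic
geometry of sections, the J\"orgens-Calabi-Pogorelov theorem and textbook linear
theory.
\end{rem}

\begin{rem}
Our proof has three ingredients, each adapted from a known device.
\begin{enumerate}
\item At small scales $\phi$ is close to a quadratic polynomial, and the difference
of the two serves as a corrector for test functions. This shows that limits of
solutions are harmonic, with no information on the convergence of $\Phi$
(Lemma~\ref{lem:harmonic}). It is an instance of the perturbed test function method
of Evans \cite{Ev}. Barriers built from $\phi$ and the arithmetic-geometric mean
inequality are standard for $L_\phi$; see for example \cite{LS}.
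\item We normalize the seminorm that is to be estimated, which gives compactness
without a Harnack inequality (Lemma~\ref{lem:hom}). This is Simon's scaling method
\cite{Si}. Rescaling and a Liouville theorem were applied to the Monge-Amp\`ere
equation itself in \cite{CW}.
\item As in \cite{C1,GN1,LN}, we approximate $u$ by affine functions, but we measure
the error in $L^1$. Then $f$ is handled by duality, in the manner of Stampacchia
\cite{St}, through the identity $L_\phi\phi=ng$ (Lemma~\ref{lem:L1}).
\end{enumerate}
The constants come from compactness and are not explicit. We do not address the case
$\theta=1$, which is left open in \cite{Cui}.
\end{rem}

A few more lines give the following version of \cite[Theorem 1.4]{Cui}.

\begin{thm}[Gradient continuity]\label{thm:cont}
In the setting of Theorem~\ref{thm:main}, suppose that on each compact subset of
$\Omega$ the function $\Pot{1}(\cdot,h)$ is bounded for some $h>0$. Then
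$u\in C^{1,3\kappa/2}_{\rm loc}(\Omega)$. For
$x_1,x_2\in\Omega'\Subset\Omega''\Subset\Omega$ and $r=|x_1-x_2|$,
\begin{equation}\label{eq:cont}
 |Du(x_1)-Du(x_2)|\le Cr^{3\kappa/2}
 \Big(\|Du\|_{L^\infty(\Omega'')}+\max_{i=1,2}\Pot{1}(x_i,r^{3\theta/2})\Big),
\end{equation}
where $C$ depends in addition on $\dist(\Omega',\partial\Omega'')$.
\end{thm}

Section~\ref{sec:pre} contains the facts on sections and two short lemmas on
$L_\phi$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and
Theorem~\ref{thm:cont} in Section~\ref{sec:cont}.

\section{Preliminaries}\label{sec:pre}

Put $d:=\dist(\Omega',\partial\Omega)$ and
$\Omega_*:=\{x\in\Omega:\dist(x,\partial\Omega)>d/2\}$. By \emph{the data} we mean
$n$, $\lambda$, $\Lambda$, $d$ and a modulus of continuity of $g$ on
$\{x\in\Omega:\dist(x,\partial\Omega)\ge d/4\}$. Constants depend only on the data and on the
exponents in the statement at hand. The letter $\ell$ denotes affine functions.

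On compact subsets of $\Omega$, the operator $L_\phi$ is uniformly elliptic with
continuous coefficients, and compactly contained sections have $C^2$ boundary. Hence
the following hold \cite[Theorems 9.1 and 9.15, Lemma 9.16]{GT}. The weak maximum
principle applies to $W^{2,n}$ functions. The Dirichlet problem in such a section,
with right-hand side in $L^r$, $1<r<\infty$, has a solution in
$W^{2,r}\cap W^{1,r}_0$. Solutions $w\in W^{2,q}_{\rm loc}$ of $L_\phi w=0$ lie in
$W^{2,r}_{\rm loc}$ for all $r<\infty$. We use these facts only qualitatively.

\subsection{Geometry of sections}
We quote two classical results. The first does not need the continuity of $g$.

\begin{lem}\label{lem:sections}
There are $t_0,b,c_0\in(0,1)$ and $K\ge2$ such that, for $x\in\Omega_*$ and
$0<t\le t_0$:
\begin{enumerate}
\item[(a)] $B(x,c_0t)\subset S(x,t)\subset B(x,t^b/c_0)\subset B(x,d/4)$;
\item[(b)] $c_0t^{n/2}\le|S(x,t)|\le t^{n/2}/c_0$;
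\item[(c)] if $y\in S(x,t/2)$, then $S(y,t/K)\subset S(x,t)$;
\item[(d)] if $T$ is affine and $B_1\subset TS(x,t)\subset B_n$, then $TS(x,t/2)$
has distance at least $c_0$ from the boundary of $TS(x,t)$.
\end{enumerate}
\end{lem}

For (a) see \cite[Lemma 2.1]{GN1}, for (b) see \cite[Lemmas 5.6 and 5.8]{Le}, and
for (c) see \cite{GH} or \cite[Theorem 5.30]{Le}. Part (d) is Aleksandrov's maximum
principle \cite[Theorem 1.4.2]{Gu} combined with (b).

The second is the J\"orgens-Calabi-Pogorelov theorem: \emph{a convex function on
$\R^n$ whose Monge-Amp\`ere measure is a positive constant times Lebesgue measure is
a quadratic polynomial.} It is proved in \cite{CL} for viscosity solutions, which
include Aleksandrov solutions \cite[Chapter 1]{Gu}.

\begin{lem}\label{lem:blowup}
Let $\Omega_k,\phi_k$ satisfy our hypotheses with the same data, let
$x_k\in(\Omega_k)_*$, and let $t_k\to0^+$. Along a subsequence, there are invertible
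affine maps $T_k$ with $T_k0=x_k$ such that the functions
\[
 \psi_k(z):=t_k^{-1}\big[\phi_k(T_kz)-\phi_k(x_k)-D\phi_k(x_k)\cdot(T_kz-x_k)\big]
\]
are defined on any given ball for large $k$, and
\begin{equation}\label{eq:flat}
 \psi_k\to|z|^2\ \text{ in }C^1_{\rm loc}(\R^n),\qquad
 \det D^2\psi_k\to2^n\ \text{ locally uniformly in }\R^n.
\end{equation}
\end{lem}

\begin{proof}
By John's lemma and (d), we can choose $T_k$ so that
$B_{c_0}\subset\{\psi_k<1\}\subset B_{2n}$. Part (d) also shows that the dilation of
$S(x,t/2)$ about $x$ by the factor $\nu:=1+\frac{c_0}{2n}$ lies in $S(x,t)$. Hence
$0\le\psi_k<2^j$ on $B_{c_0\nu^j}$ as soon as $2^jt_k\le t_0$. By convexity, a
subsequence converges locally uniformly in $\R^n$ to a convex function $\psi\ge0$
with $\psi(0)=0$.

We have $\det D^2\psi_k=t_k^{-n}(\det DT_k)^2\,g_k\circ T_k$, and by (b) the constant
factor lies between two positive bounds. By (a), the set
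$T_kB_{c_0\nu^j}\subset S_{\phi_k}(x_k,2^jt_k)$ has diameter tending to $0$ for each
$j$. So, along a subsequence, $\det D^2\psi_k$ converges locally uniformly to a
positive constant. Monge-Amp\`ere measures converge weakly under locally uniform
convergence \cite[Chapter 1]{Gu}. The J\"orgens-Calabi-Pogorelov theorem therefore
gives $\psi(z)=|Az|^2$ with $A$ invertible. Replace $T_k$ by $T_kA^{-1}$. The
gradients converge because the $\psi_k$ are convex and the limit is $C^1$.
\end{proof}

The following consequence is well known and goes back to Caffarelli \cite{C2}.

\begin{cor}\label{cor:round}
Let $0<\varepsilon<\frac12$. For $x\in\Omega_*$ and $0<t\le t_0$,
\[
 B\big(x,C^{-1}t^{\frac12+\varepsilon}\big)\subset S(x,t)
 \subset B\big(x,Ct^{\frac12-\varepsilon}\big).
\]
\end{cor}

\begin{proof}
There is $t_\varepsilon\in(0,t_0]$ such that, for $t\le t_\varepsilon$ and with
dilations taken about $x$,
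\[
 2^{-\frac12-\varepsilon}S(x,t)\subset S(x,t/2)\subset2^{-\frac12+\varepsilon}S(x,t).
\]
Otherwise we apply Lemma~\ref{lem:blowup} to a sequence of counterexamples with
$t_k\to0$. This is a contradiction, since the inclusions are affine invariant and
the convex sets $\{\psi_k<1\}$ and $\{\psi_k<\frac12\}$ converge to $B_1$ and
$B_{1/\sqrt2}$. The corollary follows from (a) for $t\ge t_\varepsilon/2$, and for
smaller $t$ by iterating these inclusions.
\end{proof}

\subsection{An \texorpdfstring{$L^1$}{L1} estimate}

\begin{lem}\label{lem:L1}
Let $S=S(x,t)\Subset\Omega$ and let $v\in W^{2,q}(S)\cap W^{1,q}_0(S)$ solve
$L_\phi v=f$. Then
\[
 \int_S|v|\le\frac{t}{n\lambda}\int_S|f|.
\]
\end{lem}

\begin{proof}
Subtract from $\phi$ its tangent plane at $x$, so that $\phi\ge0$ and
$S=\{\phi<t\}$. Take $r>\max\{n,\frac q{q-1}\}$ and let
$\zeta\in W^{2,r}(S)\cap W^{1,r}_0(S)$ solve $L_\phi\zeta=\sgn v$. Since
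$L_\phi(t-\phi)=-ng\le-n\lambda$, the maximum principle gives
$|\zeta|\le(t-\phi)/(n\lambda)\le t/(n\lambda)$.

The matrix $\Phi$ is bounded on $S$ and, as one sees by mollifying $\phi$, weakly
divergence free. Thus $\int_S\Phi^{ij}D_i\xi_j=0$ for all
$\xi\in W^{1,1}_0(S;\R^n)$. Taking $\xi=vD\zeta-\zeta Dv$ and using the symmetry of
$\Phi$, we get $\int_S|v|=\int_SvL_\phi\zeta=\int_S\zeta f$, and the lemma follows.
\end{proof}

\subsection{An approximation lemma}

\begin{lem}\label{lem:harmonic}
Let $\psi_k$ be convex $C^2$ functions satisfying \eqref{eq:flat}, and let
$G\subset\R^n$ be open. If $v_k\in W^{2,n}_{\rm loc}(G)$ solve $L_{\psi_k}v_k=0$ and
$v_k\to v$ locally uniformly in $G$, then $v$ is harmonic.
\end{lem}

\begin{proof}
Let $P$ be a quadratic polynomial with $\Delta P>0$ and let $B\Subset G$ be a ball.
Fix $\tau>0$ so small that $M:=2I+\tau D^2P$ is positive definite and $\det M>2^n$.
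The functions
\[
 P_k:=P+\tau^{-1}\big(|z|^2-\psi_k\big)
\]
converge to $P$ uniformly on $\overline B$, and $\tau D^2P_k=M-D^2\psi_k$. By the
arithmetic-geometric mean inequality,
\[
 \frac{\tau L_{\psi_k}P_k}{\det D^2\psi_k}=\tr\big((D^2\psi_k)^{-1}M\big)-n
 \ge n\left(\frac{\det M}{\det D^2\psi_k}\right)^{1/n}-n>0
\]
in $B$ for large $k$. Hence $v_k-P_k$ attains its minimum over $\overline B$ on
$\partial B$, and so does the limit $v-P$. Therefore $v-P$ has no strict local
minimum in $G$. This means that $\Delta v\le0$ in the viscosity sense. The same
applies to $-v$, so $v$ is harmonic.
\end{proof}

\section{The gradient potential estimate}\label{sec:main}

We use two affine invariant measures of the distance to affine functions:
\[
 \omega(w;A):=\min_\ell\,\sup_A|w-\ell|,\qquad
 E(x,t):=\min_\ell\fint_{S(x,t)}|u-\ell|.
\]
The main step is a decay estimate for the homogeneous equation.

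\begin{lem}\label{lem:hom}
Let $\beta\in(\frac12,1)$. There are $C>0$ and $t_1\in(0,t_0]$ such that, if
$x_0\in\Omega'$, $t\le t_1$ and $L_\phi w=0$ in $S(x_0,t)$, then
\[
 \omega\big(w;S(x_0,\sigma t)\big)\le C\sigma^\beta\fint_{S(x_0,t)}|w|
 \qquad\text{for all }0<\sigma\le\tfrac18.
\]
\end{lem}

\begin{proof}
Let $U:=S(x_0,t/2)$, which lies in $\Omega_*$. For $x\in U$, let $m(x)$ be the
largest $s\le t$ with $S(x,s)\subset U$. Set
\[
 Q:=\sup\Big\{m(x)^{\frac n2+\beta}s^{-\beta}\,\omega\big(w;S(x,s)\big):\
 x\in U,\ 0<s\le m(x)/4\Big\}.
\]
This number is finite, because $w\in C^{1,2\beta-1}(\overline U)$ and $D^2\phi$ is
positive definite on $\overline U$. Since $m(x_0)=t/2$, by
Lemma~\ref{lem:sections}(b) it suffices to show that $Q\le C\int_U|w|$ when $t$ is
small.

Suppose not. Then there is a sequence of examples, indexed by $k$ and with the same
data, whose heights $t$ tend to $0$ and for which $Q_k>k\int_{U_k}|w_k|$. Choose
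$x_k\in U_k$ and $s_k\le m_k/4$, where $m_k:=m(x_k)$, so that
$\omega_k:=\omega(w_k;S(x_k,s_k))$ satisfies
\begin{equation}\label{eq:choice}
 2\,m_k^{\frac n2+\beta}s_k^{-\beta}\,\omega_k\ge Q_k>k\int_{U_k}|w_k|.
\end{equation}
Along a subsequence, $R_k:=m_k/(2s_k)$ tends to some $R\in[2,\infty]$. Let $T_k$ and
$\psi_k$ be given by Lemma~\ref{lem:blowup} for the points $x_k$ and heights $s_k$.
With $\ell_k$ the minimizer in the definition of $\omega_k$, put
\[
 v_k:=\omega_k^{-1}(w_k-\ell_k)\circ T_k .
\]
Then $L_{\psi_k}v_k=0$ in $T_k^{-1}U_k\supset\{\psi_k<R_k\}$, and
\begin{equation}\label{eq:one}
 \sup_{\{\psi_k<1\}}|v_k|=\omega\big(v_k;\{\psi_k<1\}\big)=1.
\end{equation}

\emph{Step 1: compactness.} If $y\in S(x_k,m_k/2)$, then $m(y)\ge m_k/K$ by
Lemma~\ref{lem:sections}(c). So the definition of $Q_k$ and \eqref{eq:choice} give
$\omega(w_k;S(y,s))\le C(s/s_k)^\beta\omega_k$ for $s\le m_k/(4K)$. After rescaling,
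this reads
\[
 \omega\big(v_k;S_{\psi_k}(z,s)\big)\le Cs^\beta
 \qquad\text{if }\psi_k(z)<R_k\text{ and }s\le R_k/(2K).
\]
Fix $\rho,r>0$ with $\rho^2<R$ and $4Kr^2<R$. By \eqref{eq:flat}, for large $k$ and
all $|z|\le\rho$ we have $\psi_k(z)<R_k$ and $B(z,r)\subset S_{\psi_k}(z,2r^2)$.
Hence
\begin{equation}\label{eq:balls}
 \omega\big(v_k;B(z,r)\big)\le Cr^{2\beta},
\end{equation}
with $C$ independent of $\rho$ and $r$. An affine function bounded by $N$ on
$B(z,r/2)$ has slope at most $2N/r$. So \eqref{eq:balls} implies
\begin{equation}\label{eq:equi}
 |v_k(z')-v_k(z)|\le Cr^{2\beta}+\frac{2|z'-z|}{r}\sup_{B(z,r/2)}|v_k|
 \qquad\text{for }z'\in B(z,r).
\end{equation}
We first use \eqref{eq:equi} with one fixed $r<\frac12$. It turns a uniform bound for
$v_k$ on $B_a$, where $\frac12\le a\le\rho+\frac r2$, into a uniform bound on
$B_{a+r/2}$. By \eqref{eq:one}, $|v_k|\le1$ on $B_{1/2}$ for large $k$, so finitely
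many steps give a uniform bound on $B_{\rho+r/2}$. We then use \eqref{eq:equi} with
$r$ arbitrarily small and find that the $v_k$ are equicontinuous on
$\overline{B_\rho}$. Thus a subsequence converges locally uniformly in $\{|z|^2<R\}$
to a function $v$.

\emph{Step 2: $v$ is affine in $B_{5/4}$.} If $R=\infty$, then $v$ is harmonic in
$\R^n$ by Lemma~\ref{lem:harmonic}, and it satisfies \eqref{eq:balls} for all $z$ and
$r$. The interior estimate for harmonic functions gives $|D^2v(z)|\le Cr^{2\beta-2}$.
Letting $r\to\infty$, we get $D^2v=0$.

If $R<\infty$, then $m_k/s_k$ is bounded, and \eqref{eq:choice} gives
$\omega_k^{-1}s_k^{-n/2}\int_{U_k}|w_k|\to0$. Now $|\det DT_k|$ is comparable to
$s_k^{n/2}$, and $T_kB_{5/4}\subset S(x_k,2s_k)\subset U_k$ for large $k$. Hence
$\omega_k^{-1}w_k\circ T_k\to0$ in $L^1(B_{5/4})$. So $v$ is the limit in
$L^1(B_{5/4})$ of the affine functions $-\omega_k^{-1}\ell_k\circ T_k$, and is affine
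there.

Finally, $\{\psi_k<1\}\subset B_{5/4}$ for large $k$. By \eqref{eq:one} and Step 2,
\[
 1=\omega\big(v_k;\{\psi_k<1\}\big)\le\sup_{B_{5/4}}|v_k-v|\to0,
\]
which is a contradiction.
\end{proof}

\begin{lem}\label{lem:decay}
Let $\beta$ and $t_1$ be as in Lemma~\ref{lem:hom}. For $x_0\in\Omega'$, $t\le t_1$
and $0<\sigma\le\frac18$,
\[
 E(x_0,\sigma t)\le C_1\sigma^\beta E(x_0,t)+C_1\sigma^{-n/2}\,t\fint_{S(x_0,t)}|f|,
\]
where $C_1$ does not depend on $\sigma$.
\end{lem}

\begin{proof}
Let $S:=S(x_0,t)$, let $\ell$ be the minimizer in $E(x_0,t)$, and let $v$ be as in
Lemma~\ref{lem:L1}. Then $w:=u-\ell-v$ solves $L_\phi w=0$ in $S$. By
Lemmas~\ref{lem:hom} and~\ref{lem:sections}(b),
\begin{align*}
 E(x_0,\sigma t)&\le\omega\big(w;S(x_0,\sigma t)\big)+\fint_{S(x_0,\sigma t)}|v|\\
 &\le C\sigma^\beta\Big(E(x_0,t)+\fint_S|v|\Big)+C\sigma^{-n/2}\fint_S|v|.
\end{align*}
It remains to apply Lemma~\ref{lem:L1}.
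\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\beta:=\frac{1+\alpha}2$, $\gamma:=\alpha-\frac12$ and $\varepsilon:=\kappa/2$,
so that $\varepsilon<\gamma$. Fix $\sigma\le\frac18$ with
$C_1\sigma^{\beta-\alpha}\le\frac12$, and let $h_*:=t_1^{1/\theta}$. For $h\le h_*$
write
\[
 H:=h^\theta,\qquad J=J(x_0):=\fint_{S(x_0,H)}|Du|+\Pot{1}(x_0,H).
\]
Then $h\le H\le t_1<1$ and $S(x_0,H)\Subset\Omega$.

\emph{Step 1: decay of $E$.} Let $e(t):=t^{-\alpha}E(x_0,t)$. For $t\le H/2$,
Lemma~\ref{lem:sections}(b) gives
\[
 t^{1-\alpha}\fint_{S(x_0,t)}|f|
 \le C\int_t^{2t}\Big(\fint_{S(x_0,\rho)}|f|\Big)\frac{\mathrm{d}\rho}{\rho^\alpha}
 \le CH^{-\gamma}J.
\]
So Lemma~\ref{lem:decay} yields $e(\sigma t)\le\frac12e(t)+CH^{-\gamma}J$ for these
$t$. For $\sigma H/2\le t\le H$, we use the Poincar\'e inequality
$\fint_S|u-\fint_Su|\le C\diam(S)\fint_S|Du|$ on the convex set $S=S(x_0,H)$
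(see \cite{AD}). Together with Corollary~\ref{cor:round}, it gives
$e(t)\le Ce(H)\le CH^{-\gamma-\varepsilon}J$. By iteration,
$e(t)\le CH^{-\gamma-\varepsilon}J$ for all $t\le H$. Since
$\gamma-\varepsilon-\theta(\gamma+\varepsilon)=2\kappa-(1+\theta)\varepsilon\ge\kappa$,
we obtain
\begin{equation}\label{eq:Edecay}
 t^{-\frac12-\varepsilon}E(x_0,t)=t^{\gamma-\varepsilon}e(t)
 \le C(t/h)^{\gamma-\varepsilon}h^\kappa J\qquad\text{for }0<t\le h.
\end{equation}

\emph{Step 2: from $E$ to $Du$.} For $x\in\Omega'$ and $t\le t_0$, let $\eta$ be the
function on $S(x,t)$ that equals $1$ at $x$, vanishes on the boundary, and is affine
along rays from $x$. Its mean value is $\frac1{n+1}$, and
$|D\eta|\le Ct^{-\frac12-\varepsilon}$ by Corollary~\ref{cor:round}. Define the
weighted average
\[
 a(x,t):=(n+1)\fint_{S(x,t)}\eta\,Du.
\]
For every $\ell$, an integration by parts gives
\[
 |a(x,t)-D\ell|=(n+1)\Big|\fint_{S(x,t)}(u-\ell)D\eta\Big|
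 \le Ct^{-\frac12-\varepsilon}\fint_{S(x,t)}|u-\ell|.
\]
Let $y\in\Omega'$ and $t/K\le s\le t$. Applying this at $(x,t)$ and at $(y,s)$, both
times with the minimizer in $E(x,t)$, we get
\begin{equation}\label{eq:compare}
 |a(y,s)-a(x,t)|\le Ct^{-\frac12-\varepsilon}E(x,t)
 \qquad\text{if }S(y,s)\subset S(x,t).
\end{equation}

Since $D^2\phi(x_0)$ is positive definite, the small sections at $x_0$ lie between
balls centered at $x_0$ whose radii have a bounded ratio. As $x_0$ is a Lebesgue
point, it follows that $a(x_0,t)\to Du(x_0)$ as $t\to0$. By \eqref{eq:compare} and
\eqref{eq:Edecay}, for $t\le h$,
\begin{equation}\label{eq:final}
 |Du(x_0)-a(x_0,t)|\le\sum_{j\ge0}\big|a(x_0,2^{-j-1}t)-a(x_0,2^{-j}t)\big|
 \le Ch^\kappa J(x_0).
\end{equation}
Taking $t=h$ and noting that $|a(x_0,h)|\le(n+1)\fint_{S(x_0,h)}|Du|$, we obtain
\eqref{eq:main}.
\end{proof}

\section{Interior gradient continuity}\label{sec:cont}

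\begin{proof}[Proof of Theorem~\ref{thm:cont}]
The potential is nondecreasing in the height. So \eqref{eq:main}, with one fixed
small $h$, shows that $Du$ is locally bounded. Let $x_1,x_2\in\Omega'$ be Lebesgue
points of $Du$. We may assume that $r=|x_1-x_2|$ is small, since otherwise
\eqref{eq:cont} is trivial.

Take $h:=r^{3/2}$. Then $h\le h_*$ and $S(x_i,h^\theta)\subset\Omega''$. Since
$\varepsilon=\kappa/2<\frac18$, we have $h^{\frac12+\varepsilon}\ge r^{15/16}$, so
$x_2\in S(x_1,h/2)$ by Corollary~\ref{cor:round}. Thus $S(x_2,h/K)\subset S(x_1,h)$
by Lemma~\ref{lem:sections}(c). From \eqref{eq:Edecay}--\eqref{eq:final},
\begin{align*}
 |Du(x_1)-Du(x_2)|&\le|Du(x_1)-a(x_1,h)|+|a(x_1,h)-a(x_2,h/K)|\\
 &\qquad+|a(x_2,h/K)-Du(x_2)|\\
 &\le Ch^\kappa\big(J(x_1)+J(x_2)\big).
\end{align*}
This gives \eqref{eq:cont} at Lebesgue points. Hence $Du$ has a representative in
$C^{0,3\kappa/2}_{\rm loc}(\Omega)$, for which every point is a Lebesgue point.
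\end{proof}

\end{document}
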